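\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,stmaryrd,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Av}{\mathbf{E}_N}
\newcommand{\eps}{\epsilon}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\hole}{\overline{\eta}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\inner}[1]{\langle #1\rangle}
\newcommand{\intv}[1]{\llbracket #1\rrbracket}

\title{A Short Route from Exclusion to Slow and Fast Diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

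\begin{document}

\begin{abstract}
Gon\c calves, Nahum and Simon introduced a family of exclusion processes, indexed by $m\in(0,2)$, whose hydrodynamic limit is $\partial_t\rho=\partial_{uu}(\rho^m)$. We give a short proof of their theorem, for all the initial measures and interaction ranges that it covers. For $m>1$ the jump rates have no uniform lower bound. We observe that the sum of the inverse rates of all possible jumps is nevertheless at most a constant times the volume, in every configuration. Entropy production then makes the averaged law almost exchangeable, and one replacement lemma, valid for both slow and fast diffusion, follows by expanding a square. The proof needs no mobile clusters, no intermediate block scale and no microscopic energy estimate.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Scientific context}
A hydrodynamic limit is a law of large numbers which identifies the density of a large particle system with the solution of a partial differential equation; see \cite{KL}. The equation considered here is
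\begin{equation}\label{PDE}
\partial_t\rho=\partial_{uu}(\rho^m)\qquad\text{on the torus }\T=\R/\Z .
\end{equation}
It is the porous medium equation if $m>1$ and the fast diffusion equation if $m<1$. As $\rho\to0$, its diffusion coefficient vanishes in the first case and blows up in the second.

For integer $m\geq2$, Gon\c calves, Landim and Toninelli \cite{GLT} obtained \eqref{PDE} from kinetically constrained exclusion processes, known as porous medium models. Reservoirs were added in \cite{BDGN}. Gon\c calves, Nahum and Simon \cite{GNS} reached every $m\in(0,2)$ by superposing a growing number of these models, with weights given by the binomial series.

The proof in \cite{GNS} follows the entropy method of \cite{GPV}. It uses different replacement lemmas, energy estimates and uniqueness arguments in the two regimes. For $m>1$, its two-blocks estimate transports particles by means of mobile clusters. For $m<1$, a replacement lemma is needed already for tightness. The same scheme was later extended to long jumps \cite{CGN}, to more general constraints \cite{N25}, and to arbitrary positive continuous diffusion coefficients \cite{N26}. The general theorem of \cite{N25} also distinguishes two regimes: constraints bounded from below, and constraints with mobile clusters, to which a small unconstrained dynamics is added.

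\subsection{Main result and strategy}
We give a new proof of the hydrodynamic limit of \cite{GNS}, stated below as Theorem \ref{th:hydro}. We keep the usual frame of tightness, characterization of limit points and uniqueness. Three observations make each part short.

The first and main one concerns the small rates. Let $r_x(\eta)$ be the exchange rate at the bond $\{x,x+1\}$ of a torus with $N$ sites. When $m>1$, a particle at distance $d$ from the next particle jumps with rate at least $(2-m)/d$. These distances add up to $N$. Therefore every configuration satisfies
\begin{equation}\label{intro:res}
\sum_{x:\;\eta(x)\neq\eta(x+1)}\frac1{r_x(\eta)}\leq RN
\end{equation}
with $R=R(m)$, just as if the rates were bounded from below. By \eqref{intro:res}, entropy production and the Cauchy--Schwarz inequality, exchanging two neighbouring sites changes the space-time averaged law by $O(1/N)$ in total variation. The replacement lemma is then a second moment computation, carried out directly on a box of size $\eps N$.

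The second observation concerns the large rates. The $k$-th model of the superposition has rates as large as $k$, but its contribution to the drift of the empirical measure is bounded uniformly in $k$ and in the configuration. Tightness is then immediate. Moreover, the series in $k$ is handled by dominated convergence, so the replacement lemma is only needed for fixed $k$.

The third observation is that the required Sobolev regularity holds for every $[0,1]$-valued solution of the integral form of \eqref{PDE}. One identity for the $\mathcal H^{-1}$ norm gives uniqueness when applied to two solutions, and regularity when applied to a solution and its translate.

Several ingredients are borrowed. The entropy production bound and the averaged law come from \cite{GPV}; see also \cite[Chapter 5]{KL}. The gradient property goes back to \cite{GLT}. The formula \eqref{def:h} and the counting argument for the total rate in Lemma \ref{lem:grad} appear in \cite{GNS}. Bounding the cost of an exchange by inverse rates is familiar for exclusion processes with fixed conductances \cite{FL,Chen}; in \eqref{intro:res} the conductances depend on the configuration. The second moment computation is the classical one for exchangeable sequences, with repeated indices counted as in \cite{DF}. The $\mathcal H^{-1}$ contraction is due to Br\'ezis \cite{Brezis}, and we combine it with the standard method of difference quotients. All these ingredients are proved below in the form we need. We quote only textbook facts on martingales and weak convergence.

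\subsection{Scope of the argument}
The theorem of \cite{GNS} is stated for $m\in(0,2)\setminus\{1\}$, and the value $m=1$ needs no separate treatment here. The constant in \eqref{intro:res} diverges as $m\nearrow2$, and the statement does fail at $m=2$. For that value, configurations whose particles are at mutual distance at least $3$ are frozen, and they can approximate non-constant profiles. Our use of \eqref{intro:res} relies on averaging over the whole torus, so a system with reservoirs would need an additional argument at the boundary.

\subsection{Outline of the paper}
Section \ref{sec:model} contains the model, the deterministic bounds on its rates and the main result, which is proved in Section \ref{sec:proof}. That proof uses the replacement lemma of Section \ref{sec:rep} and the analytic result of Section \ref{sec:energy}; neither depends on Section \ref{sec:proof}. Appendix \ref{app} contains the facts we use about binomial coefficients.

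\section{Microscopic model and Main Result}\label{sec:model}

Fix $m\in(0,2)$ and $T>0$. Let $\T_N=\Z/N\Z$ and $\Omega_N=\{0,1\}^{\T_N}$. We view a configuration $\eta\in\Omega_N$ as an $N$-periodic function on $\Z$, and write $\intv{x,y}=\{x,\dots,y\}$. The configuration $\eta^{x,x+1}$ is obtained by exchanging the values of $\eta$ at the sites $x$ and $x+1$ of $\T_N$, and $\tau_x\eta=\eta(x+\cdot)$. For a finite set $A\subset\Z$, the indicator that $A$ contains no particle is
\[
\hole_A=\prod_{z\in A}(1-\eta(z)).
\]

\subsection{The interpolating model}
Set $b_k=(-1)^{k-1}\binom mk$ for $k\geq1$. Then $b_1=m$. For $k\geq2$, we have $b_k\geq0$ if $m\leq1$, and $b_k<0$ if $m>1$. Moreover
\begin{equation}\label{eq:binom}
\sum_{k\geq1}|b_k|\leq3
\qquad\text{and}\qquad
\sum_{k\geq1}b_kz^k=1-(1-z)^m\quad\text{for }z\in[0,1].
\end{equation}
These facts are checked in Lemma \ref{lem:binom}.

\begin{Def}[Interpolating model, \cite{GNS}]
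Let $\ell_N$ be an integer with $2\leq\ell_N\leq N$. Define
\begin{equation}\label{def:rates}
\bc_{k,x}(\eta)=\sum_{y=x-k+1}^{x}\hole_{\intv{y,y+k}\setminus\{x,x+1\}},
\qquad
r_x(\eta)=|\eta(x)-\eta(x+1)|\sum_{k=1}^{\ell_N}b_k\,\bc_{k,x}(\eta).
\end{equation}
The interpolating model is the Markov process $\{\eta_t\}_{t\geq0}$ on $\Omega_N$ with generator
\[
\mathcal L_Nf(\eta)=\sum_{x\in\T_N}r_x(\eta)\big(f(\eta^{x,x+1})-f(\eta)\big).
\]
\end{Def}

We call the intervals $\intv{y,y+k}$ \emph{windows}. There are $k$ windows containing the bond $\{x,x+1\}$, and $\bc_{k,x}$ counts those with no particle outside this bond. In particular $\bc_{1,x}=1$. In the notation of \cite{GNS}, $\bc_{k,x}(\eta)$ is $\bc^{(k-1)}_{x,x+1}(\hole)$ and $\mathcal L_N$ is $\mathcal L_N^{(m-1)}$.

\subsection{Properties of the rates}
We begin with the key estimate, which also shows that the model is well defined.

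\begin{Prop}[Sum of the inverse rates]\label{prop:res}
If $\eta(x)\neq\eta(x+1)$, then $r_x(\eta)>0$. Moreover, there is a constant $R=R(m)$ such that, for every $N$ and every $\eta\in\Omega_N$,
\[
\sum_{x\in\T_N:\;\eta(x)\neq\eta(x+1)}\frac1{r_x(\eta)}\leq RN .
\]
\end{Prop}

\begin{proof}
Let $\eta(x)\neq\eta(x+1)$. If $m\leq1$, then $r_x(\eta)\geq b_1=m$, and we take $R=1/m$.

Assume $m>1$. Let $p$ be the occupied site in $\{x,x+1\}$, and let $d=d(p)=\min\{j\geq1:\eta(p+j)=1\}$. A window counted by $\bc_{k,x}(\eta)$ contains $p$ and no other particle, so its right end lies in $\intv{p,p+d-1}$. Hence $\bc_{k,x}(\eta)\leq\min(k,d)$, with equality for $k=1$. Since $b_k<0$ for $k\geq2$,
\[
r_x(\eta)\geq\sum_{k\geq1}b_k\min(k,d)\geq\frac{2-m}{d},
\]
where the last inequality is \eqref{eq:min}. Each particle belongs to two bonds, and the distances $d(p)$ add up to $N$ over the particles of the torus. So we can take $R=2/(2-m)$.
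\end{proof}

\begin{Rem}[The case $\ell_N=N$]\label{rem:wrap}
For $k=N$ every window covers the torus. The term $k=N$ of $r_x(\eta)$ therefore vanishes unless $\eta$ has exactly one particle. The number of particles is conserved, so the processes with $\ell_N=N$ and $\ell_N=N-1$ can be coupled to coincide, except when both have a single particle. This difference does not affect Theorem \ref{th:hydro}. From now on we assume $\ell_N\leq N-1$ in all proofs. Each window then consists of distinct sites of $\T_N$, and
\begin{equation}\label{eq:sym}
r_x(\eta^{x,x+1})=r_x(\eta).
\end{equation}
\end{Rem}

For $1\leq k\leq N-1$ define
\begin{equation}\label{def:h}
\bh_{k,x}(\eta)=\sum_{y=x-k+1}^{x}\hole_{\intv{y,y+k-1}}-\sum_{y=x-k+1}^{x-1}\hole_{\intv{y,y+k}\setminus\{x\}} .
\end{equation}
Note that $\bh_{k,x}(\eta)=\bh_{k,0}(\tau_x\eta)$.

\begin{Lemma}[Gradient property and upper bounds]\label{lem:grad}
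For every $\eta\in\Omega_N$ and $1\leq k\leq N-1$,
\begin{equation}\label{eq:grad}
\bc_{k,x}(\eta)\big(\eta(x)-\eta(x+1)\big)=\bh_{k,x+1}(\eta)-\bh_{k,x}(\eta),
\end{equation}
and
\begin{equation}\label{eq:upper}
\sum_{x\in\T_N}|\bh_{k,x}(\eta)|\leq3N,\qquad\sum_{x\in\T_N}r_x(\eta)\leq6N.
\end{equation}
\end{Lemma}

\begin{proof}
Write $W_y=\intv{y,y+k}$ and $S_{y,x}=\hole_{W_y\setminus\{x\}}$ for $x\in W_y$. When $x$ is replaced by $x+1$, the first sum in \eqref{def:h} gains the term $S_{x,x}$ and loses the term $S_{x-k+1,x+1}$. Therefore
\[
\bh_{k,x+1}-\bh_{k,x}=\sum_{y=x-k+1}^x(S_{y,x}-S_{y,x+1}).
\]
This is \eqref{eq:grad}, because $S_{y,x}-S_{y,x+1}=\hole_{W_y\setminus\{x,x+1\}}\,(\eta(x)-\eta(x+1))$.

Let $U_{y,x}$ be the indicator that $x$ is the only occupied site of $W_y$. Then
\begin{equation}\label{eq:U}
\sum_{y\in\T_N}\sum_{x\in W_y}U_{y,x}\leq N
\qquad\text{and}\qquad
\sum_{y\in\T_N}U_{y,y+k}\leq\frac N{k+1}.
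\end{equation}
The first bound holds because each inner sum is at most $1$. The second holds because the windows whose only particle is at their right end are pairwise disjoint. Since $S_{y,x}=\hole_{W_y}+U_{y,x}$ and $\hole_{\intv{y,y+k-1}}=S_{y,y+k}$, we have
\[
\bh_{k,x}=\hole_{\intv{x,x+k-1}}+\sum_{y=x-k+1}^{x-1}(U_{y,y+k}-U_{y,x}).
\]
By \eqref{eq:U}, $\sum_x|\bh_{k,x}|\leq N+\frac{k-1}{k+1}N+N\leq3N$. Finally,
\[
\sum_{x\in\T_N}|\eta(x)-\eta(x+1)|\,\bc_{k,x}=\sum_{x\in\T_N}\sum_{y=x-k+1}^{x}(U_{y,x}+U_{y,x+1})\leq2N .
\]
Multiplying by $|b_k|$ and summing over $k$ gives the second bound in \eqref{eq:upper}.
\end{proof}

\subsection{Main result}
Let $\mathbb P_{\mu_N}$ be the law of $\{\eta_{N^2t}\}_{t\in[0,T]}$ with initial distribution $\mu_N$, and let $\E$ denote expectation. The empirical measure is
\[
\pi_t^N=\frac1N\sum_{x\in\T_N}\eta_{N^2t}(x)\,\delta_{x/N}.
\]
We write $\inner{\cdot,\cdot}$ both for the integral of a function against a measure and for the inner product of $L^2(\T)$. Let $\rho^{\rm ini}:\T\to[0,1]$ be measurable.

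\begin{Def}[Initial measures]
The sequence $\{\mu_N\}$ is \emph{associated with} $\rho^{\rm ini}$ if $\inner{\pi_0^N,G}\to\inner{\rho^{\rm ini},G}$ in probability for every $G\in C(\T)$.
\end{Def}

\begin{Def}[Weak solutions]\label{def:weak}
A measurable function $\rho:[0,T]\times\T\to[0,1]$ is an \emph{integral solution} of \eqref{PDE} with initial condition $\rho^{\rm ini}$ if, for all $t\in[0,T]$ and $G\in C^{1,2}([0,T]\times\T)$,
\begin{equation}\label{weak}
\inner{\rho_t,G_t}-\inner{\rho^{\rm ini},G_0}-\int_0^t\big\{\inner{\rho_s,\partial_sG_s}+\inner{\rho_s^m,\partial_{uu}G_s}\big\}\,\rmd s=0 .
\end{equation}
It is a \emph{weak solution} if, in addition, $\rho\in L^2([0,T];\mathcal H^1(\T))$ when $m\leq1$, and $\rho^m\in L^2([0,T];\mathcal H^1(\T))$ when $m>1$. Here $\mathcal H^1(\T)$ is the usual Sobolev space. Two solutions are identified if they agree almost everywhere at each time.
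\end{Def}

\begin{Th}[Hydrodynamic limit, \cite{GNS}]\label{th:hydro}
Let $m\in(0,2)$, and let $2\leq\ell_N\leq N$ with $\ell_N\to\infty$. Let $\rho^{\rm ini}:\T\to[0,1]$ be measurable, and let $\{\mu_N\}$ be associated with it. Then \eqref{PDE} has a unique weak solution $\rho$ with initial condition $\rho^{\rm ini}$, and for all $G\in C(\T)$ and $\delta>0$,
\[
\lim_{N\to\infty}\mathbb P_{\mu_N}\Big(\sup_{t\in[0,T]}\big|\inner{\pi_t^N,G}-\inner{\rho_t,G}\big|>\delta\Big)=0 .
\]
\end{Th}

\section{Proof of Theorem \ref{th:hydro}}\label{sec:proof}

Let $G\in C^{1,2}([0,T]\times\T)$. Write $\Delta^NG_s(u)=N^2\{G_s(u+\frac1N)-2G_s(u)+G_s(u-\frac1N)\}$ and
\[
I_k^N(t)=\int_0^t\frac1N\sum_{x\in\T_N}\Delta^NG_s(\tfrac xN)\,\bh_{k,x}(\eta_{N^2s})\,\rmd s .
\]
By \eqref{eq:upper}, for all $k\leq\ell_N$,
\begin{equation}\label{eq:lip}
|I_k^N(t)-I_k^N(s)|\leq3\|\partial_{uu}G\|_\infty\,|t-s| .
\end{equation}
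An exchange at $\{x,x+1\}$ changes $\inner{\pi_s^N,G_s}$ by $\frac1N(\eta(x)-\eta(x+1))(G_s(\frac{x+1}N)-G_s(\frac xN))$. Hence Dynkin's formula \cite[Appendix 1, Lemma 5.1]{KL}, the identity \eqref{eq:grad} and a summation by parts show that
\begin{equation}\label{eq:dynkin}
M_t^N=\inner{\pi_t^N,G_t}-\inner{\pi_0^N,G_0}-\int_0^t\inner{\pi_s^N,\partial_sG_s}\,\rmd s+\sum_{k=1}^{\ell_N}b_kI_k^N(t)
\end{equation}
is a martingale, with predictable quadratic variation $\int_0^t\sum_xr_x(\eta_{N^2s})(G_s(\frac{x+1}N)-G_s(\frac xN))^2\,\rmd s$. By Doob's inequality and \eqref{eq:upper},
\begin{equation}\label{eq:mart}
\E\Big[\sup_{t\leq T}|M_t^N|^2\Big]\leq\frac{24\,T\|\partial_uG\|_\infty^2}{N}.
\end{equation}

\subsection{Tightness}
Let $\mathcal M_+$ be the space of positive measures on $\T$ of mass at most $1$, with the weak topology. It is compact, and it is metrized by $\mathbf d(\pi,\pi')=\sum_{j\geq1}2^{-j}|\inner{\pi-\pi',G^j}|$, where $\{G^j\}$ is a sequence of smooth functions which is dense in the unit ball of $C(\T)$. Let $\mathbb Q_N$ be the law of $\pi^N$ on the Skorokhod space $\mathcal D([0,T],\mathcal M_+)$.

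\begin{Prop}[Tightness]\label{prop:tight}
The sequence $\{\mathbb Q_N\}$ is tight, and its limit points are concentrated on continuous paths.
\end{Prop}

\begin{proof}
For c\`adl\`ag processes in a compact metric space, both conclusions follow from
\[
\lim_{\gamma\to0}\limsup_{N\to\infty}\E\Big[\sup_{|t-s|\leq\gamma}\mathbf d(\pi_t^N,\pi_s^N)\Big]=0;
\]
see \cite[Chapter 3, Corollary 7.4 and Theorem 10.2]{EK}. It suffices to check this for each term of the series defining $\mathbf d$. For smooth $G$ independent of time, \eqref{eq:binom}, \eqref{eq:lip} and \eqref{eq:dynkin} give
\[
\sup_{|t-s|\leq\gamma}|\inner{\pi_t^N-\pi_s^N,G}|\leq9\gamma\|\partial_{uu}G\|_\infty+2\sup_{t\leq T}|M_t^N| ,
\]
and we conclude by \eqref{eq:mart}.
\end{proof}

\subsection{Characterization of limit points}
Write $\eta^L(x)=\frac1L\sum_{y=0}^{L-1}\eta(x+y)$.

\begin{Prop}\label{prop:char}
Every limit point of $\{\mathbb Q_N\}$ is concentrated on paths $\pi_t=\rho_t(u)\,\rmd u$, where $\rho$ is an integral solution with initial condition $\rho^{\rm ini}$.
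\end{Prop}

\begin{proof}
We work along a convergent subsequence. By Skorokhod's representation theorem and the continuity of the limit, we may assume that $\sup_t\mathbf d(\pi_t^N,\pi_t)\to0$ almost surely. The configurations are defined on the same probability space, since $\pi_t^N$ determines $\eta_{N^2t}$. Passing to the limit in $|\inner{\pi^N_t,G}|\leq\frac1N\sum_x|G(\frac xN)|$ shows that every $\pi_t$ has a density with values in $[0,1]$. We take the jointly measurable version $\rho_t(u)=\limsup_{n}n\,\pi_t([u,u+\frac1n])$.

Fix $G\in C^{1,2}([0,T]\times\T)$ and $t\in[0,T]$. We claim that, for each fixed $k$,
\begin{equation}\label{eq:claim}
\lim_{N\to\infty}\E|I_k^N(t)-I_k|=0,\qquad\text{where}\quad I_k=\int_0^t\inner{\partial_{uu}G_s,(1-\rho_s)^k}\,\rmd s .
\end{equation}
Let $\eps\in(0,\frac12)$ and $L=\lfloor\eps N\rfloor$, and let $\omega$ be the modulus of continuity of $\partial_{uu}G$. For $0\leq y<L$ we have $|\Delta^NG_s(\frac xN)-\partial_{uu}G_s(\frac{x-y}N)|\leq\omega(\eps)$. So, by \eqref{eq:upper}, $I_k^N(t)$ is within $3T\omega(\eps)$ of
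\[
\int_0^t\frac1N\sum_{x\in\T_N}\partial_{uu}G_s(\tfrac xN)\,\frac1L\sum_{y=0}^{L-1}\bh_{k,x+y}(\eta_{N^2s})\,\rmd s .
\]
Set
\[
J^{N,\eps}=\int_0^t\frac1N\sum_{x\in\T_N}\partial_{uu}G_s(\tfrac xN)\big(1-\eta_{N^2s}^L(x)\big)^k\,\rmd s .
\]
The replacement Lemma \ref{lem:rep} then gives
\begin{equation}\label{eq:IJ}
\limsup_{N\to\infty}\E|I_k^N(t)-J^{N,\eps}|\leq3T\omega(\eps)+C_kT\|\partial_{uu}G\|_\infty\sqrt\eps .
\end{equation}
Write the average over $x$ in $J^{N,\eps}$ as an integral over $u\in\T$, with $x=\lfloor Nu\rfloor$. Since $\pi_s$ has no atoms, almost surely, for all $s$ and $u$,
\[
\eta^L_{N^2s}(\lfloor Nu\rfloor)=\frac1\eps\,\pi_s^N([u,u+\eps])+O(1/L)\xrightarrow[N\to\infty]{}\frac1\eps\int_u^{u+\eps}\rho_s(v)\,\rmd v .
\]
As $\eps\to0$, the right-hand side tends to $\rho_s(u)$ for almost every $u$. By bounded convergence, $\lim_{\eps\to0}\lim_{N\to\infty}\E|J^{N,\eps}-I_k|=0$. Together with \eqref{eq:IJ}, this proves \eqref{eq:claim}.

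By \eqref{eq:lip}, the variables $I_k^N(t)$ are bounded uniformly in $k$ and $N$. Since $\sum_k|b_k|<\infty$ and $\ell_N\to\infty$, dominated convergence in $k$ yields, in $L^1$,
\[
\sum_{k=1}^{\ell_N}b_kI_k^N(t)\longrightarrow\sum_{k\geq1}b_kI_k=\int_0^t\inner{\partial_{uu}G_s,1-\rho_s^m}\,\rmd s=-\int_0^t\inner{\partial_{uu}G_s,\rho_s^m}\,\rmd s ,
\]
where we used \eqref{eq:binom}. Now let $N\to\infty$ in \eqref{eq:dynkin}. By \eqref{eq:mart} and the assumption on $\mu_N$, the identity \eqref{weak} holds almost surely for the chosen pair $(G,t)$. Its left-hand side is continuous in $(G,t)$, and these pairs form a separable space. So, almost surely, \eqref{weak} holds for all of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:hydro}]
By Propositions \ref{prop:tight} and \ref{prop:char}, an integral solution $\rho$ exists. By Proposition \ref{prop:pde} below, it is the only one, and it is a weak solution. Hence $\mathbb Q_N$ converges to the Dirac mass on the continuous path $t\mapsto\rho_t(u)\,\rmd u$. Convergence in law to a constant is convergence in probability, and Skorokhod convergence to a continuous path is uniform. The theorem follows.
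\end{proof}

\section{Replacement Lemma}\label{sec:rep}

For $\varphi:\Omega_N\to\R$, the expectation under the space-time averaged law is
\[
\Av[\varphi]=\frac1{TN}\int_0^T\sum_{x\in\T_N}\E\big[\varphi(\tau_x\eta_{N^2t})\big]\,\rmd t .
\]
In this section the initial measure $\mu_N$ is arbitrary.

\subsection{Entropy production}

\begin{Lemma}[Cost of one exchange]\label{lem:swap}
There is a constant $C=C(m,T)$ such that, for all $\varphi:\Omega_N\to[0,1]$ and $z\in\T_N$,
\[
\big|\Av[\varphi(\eta^{z,z+1})]-\Av[\varphi(\eta)]\big|\leq\frac CN .
\]
\end{Lemma}

\begin{proof}
Let $p_t$ be the law of $\eta_{N^2t}$. By Proposition \ref{prop:res}, the process is irreducible on each set of configurations with a given number of particles. We discard those sets which $\mu_N$ does not charge, so that $p_t(\eta)>0$ for $t>0$. Below, $\sum'$ is the sum over the pairs $(x,\eta)$ with $\eta(x)\neq\eta(x+1)$, and we abbreviate
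\[
p=p_t(\eta),\qquad q=p_t(\eta^{x,x+1}),\qquad r=r_x(\eta).
\]
The change of variables $\eta\mapsto\eta^{x,x+1}$ interchanges $p$ and $q$, and preserves $r$ by \eqref{eq:sym}.

The forward equation reads $\partial_tp_t(\eta)=N^2\sum_xr\,(q-p)$. So the entropy $H(t)=-\sum_\eta p_t(\eta)\log p_t(\eta)$ satisfies, for $t>0$,
\[
H'(t)=\frac{N^2}2\sum\nolimits'r\,(q-p)(\log q-\log p)\geq N^2\sum\nolimits'r\,\frac{(q-p)^2}{q+p}.
\]
Here we used $|\log q-\log p|\geq2|q-p|/(q+p)$, which follows from the convexity of $s\mapsto1/s$. Since $0\leq H\leq N\log2\leq N$, we obtain the first of the two bounds
\[
\int_0^T\sum\nolimits'r\,\frac{(q-p)^2}{q+p}\,\rmd t\leq\frac1N,
\qquad
\int_0^T\sum\nolimits'\frac{q+p}{r}\,\rmd t=2\int_0^T\sum\nolimits'\frac pr\,\rmd t\leq2RTN .
\]
The second one is Proposition \ref{prop:res}. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:TV}
\int_0^T\sum_{x\in\T_N}\sum_{\eta}\big|p_t(\eta^{x,x+1})-p_t(\eta)\big|\,\rmd t\leq\sqrt{2RT}.
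\end{equation}
Finally, $(\tau_x\eta)^{z,z+1}=\tau_x(\eta^{x+z,x+z+1})$, so the difference in the statement equals
\[
\frac1{TN}\int_0^T\sum_{x\in\T_N}\sum_\eta\varphi(\tau_x\eta)\big(p_t(\eta^{x+z,x+z+1})-p_t(\eta)\big)\,\rmd t .
\]
By \eqref{eq:TV}, the lemma holds with $C=\sqrt{2R/T}$.
\end{proof}

\subsection{Replacement in both regimes}

\begin{Lemma}[Replacement]\label{lem:rep}
For every $k\geq1$ there is a constant $C_k=C_k(m,T)$ such that, for $1\leq L\leq N-2k$,
\[
\Av\bigg[\Big|\frac1L\sum_{y=0}^{L-1}\bh_{k,y}(\eta)-\big(1-\eta^L(0)\big)^k\Big|\bigg]\leq C_k\Big(\frac LN+\frac1L\Big)^{1/2}.
\]
\end{Lemma}

\begin{proof}
By \eqref{def:h}, $\bh_{k,0}$ is a sum of $k$ terms minus a sum of $k-1$ terms, each of the form $\hole_A$ with $A\subset\intv{-k,k}$ and $|A|=k$. Fix such a set $A$ and put
\[
X=\frac1L\sum_{y=0}^{L-1}\hole_{y+A},
\qquad
Y=\big(1-\eta^L(0)\big)^k=\frac1{L^k}\sum_{y_1,\dots,y_k=0}^{L-1}\;\prod_{i=1}^k(1-\eta(y_i)).
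\]
By the triangle and Cauchy--Schwarz inequalities, it suffices to show that
\begin{equation}\label{eq:square}
\Av\big[(X-Y)^2\big]\leq4\theta,\qquad\text{where}\quad\theta=\frac{2kCL}N+\frac{2k^2}L
\end{equation}
and $C$ is the constant of Lemma \ref{lem:swap}.

All the sites involved lie in $\Lambda=\intv{-k,L+k-1}$, which consists of $L+2k$ distinct sites of $\T_N$. Let $B_0$ be the set of its $2k$ leftmost sites. Any $B\subset\Lambda$ with $|B|=2k$ is mapped to $B_0$ by at most $2kL$ nearest-neighbour transpositions: slide its points to the left one after another, starting with the leftmost. Applying Lemma \ref{lem:swap} at each step gives
\begin{equation}\label{eq:sets}
\big|\Av[\hole_B]-\Av[\hole_{B_0}]\big|\leq\frac{2kCL}N .
\end{equation}

Each of $X^2$, $XY$ and $Y^2$ is an average of products of $2k$ factors $1-\eta(\cdot)$, over indices which are independent and uniform in $\intv{0,L-1}$. Two given factors sit at the same site for a proportion at most $1/L$ of the indices. Therefore, apart from a proportion at most $\binom{2k}2/L\leq2k^2/L$, these products are of the form $\hole_B$ with $B\subset\Lambda$ and $|B|=2k$. All the products take values in $[0,1]$. By \eqref{eq:sets}, the three numbers $\Av[X^2]$, $\Av[XY]$ and $\Av[Y^2]$ are thus within $\theta$ of the same number $\Av[\hole_{B_0}]$. Expanding $(X-Y)^2$ gives \eqref{eq:square}.
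\end{proof}

\section{Energy Estimate and Uniqueness}\label{sec:energy}

This section is deterministic. For $f\in L^2(\T)$ and $n\in\Z$, write
\[
\widehat f(n)=\int_\T f(u)e^{-2\pi inu}\,\rmd u,\qquad\lambda_n=(2\pi n)^2,\qquad\|f\|_{-1}^2=\sum_{n\neq0}\frac{|\widehat f(n)|^2}{\lambda_n}.
\]

\begin{Prop}\label{prop:pde}
For each initial condition there is at most one integral solution. Every integral solution is a weak solution.
\end{Prop}

\begin{proof}
Let $\rho$ and $\sigma$ be integral solutions whose initial conditions have the same integral. Set $w=\rho-\sigma$ and $v=\rho^m-\sigma^m$. Taking sines and cosines as test functions in \eqref{weak}, we get
\[
\widehat w_t(n)=\widehat w_0(n)-\lambda_n\int_0^t\widehat v_s(n)\,\rmd s .
\]
So $\widehat w_t(0)=0$. For $n\neq0$, the function $t\mapsto|\widehat w_t(n)|^2/\lambda_n$ is Lipschitz, with derivative $-2\operatorname{Re}\big(\widehat v_t(n)\overline{\widehat w_t(n)}\big)$ almost everywhere. We integrate in time and sum over $n$, which is legitimate because $v$ and $w$ are bounded, hence square integrable. Parseval's identity gives
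\begin{equation}\label{eq:H-1}
\|w_t\|_{-1}^2+2\int_0^t\inner{w_s,v_s}\,\rmd s=\|w_0\|_{-1}^2 .
\end{equation}
Since $wv\geq0$, the condition $w_0=0$ implies $w_t=0$ for all $t$. This proves uniqueness.

Now fix $z\neq0$ and take $\sigma_t(u)=\rho_t(u+z)$, which is again an integral solution. Since $|1-e^{2\pi inz}|^2\leq\lambda_nz^2$, we have $\|w_0\|_{-1}^2\leq z^2\|\rho^{\rm ini}\|_{L^2}^2\leq z^2$. For $a,b\in[0,1]$, the mean value theorem gives
\[
(a-b)(a^m-b^m)\geq
\begin{cases}
m\,(a-b)^2,&m\leq1,\\
m^{-1}(a^m-b^m)^2,&m>1.
\end{cases}
\]
Put $f=\rho$ if $m\leq1$ and $f=\rho^m$ if $m>1$. Then \eqref{eq:H-1} yields
\[
\int_0^T\sum_{n\in\Z}\frac{|1-e^{2\pi inz}|^2}{z^2}\,|\widehat f_t(n)|^2\,\rmd t
=\frac1{z^2}\int_0^T\|f_t-f_t(\cdot+z)\|_{L^2}^2\,\rmd t\leq\frac12\max(m,m^{-1}).
\]
Letting $z\to0$, Fatou's lemma gives $\int_0^T\sum_n\lambda_n|\widehat f_t(n)|^2\,\rmd t<\infty$. As $f$ is bounded, this means that $f\in L^2([0,T];\mathcal H^1(\T))$.
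\end{proof}

\appendix
\section{Auxiliary results}\label{app}

\begin{Lemma}\label{lem:binom}
For $k\geq2$, we have $b_k\geq0$ if $m\in(0,1]$, and $b_k<0$ if $m\in(1,2)$. In both cases \eqref{eq:binom} holds. If $m\in(1,2)$, then for every integer $d\geq1$,
\begin{equation}\label{eq:min}
\sum_{k\geq1}b_k\min(k,d)\geq\frac{2-m}d .
\end{equation}
\end{Lemma}

\begin{proof}
The signs follow from $b_1=m$ and $b_{k+1}=\frac{k-m}{k+1}b_k$. For $z\in[0,1)$, the identity in \eqref{eq:binom} is the binomial series. Its terms with $k\geq2$ all have the same sign, so it extends to $z=1$ by monotone convergence. Thus $\sum_kb_k=1$ and $\sum_k|b_k|=m+|1-m|\leq3$.

Since $\sum_kb_k=1$, the left-hand side of \eqref{eq:min} equals $d-\sum_{k=1}^{d-1}b_k(d-k)$. This is the coefficient of $z^{d-1}$ in
\[
\Big(1-\sum_{k\geq1}b_kz^k\Big)\sum_{j\geq0}(j+1)z^j=(1-z)^{m-2}.
\]
For $d=1$ it equals $1\geq2-m$. For $d\geq2$ it equals
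\[
\frac1{(d-1)!}\prod_{j=2}^d(j-m)\geq\frac{(2-m)\,(d-2)!}{(d-1)!}\geq\frac{2-m}{d}.\qedhere
\]
\end{proof}

\end{document}
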